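\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\Hy}{\mathcal H}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\inr}{\operatorname{int}}

\begin{document}

\title{Hyperbolic Groups with Sphere Boundary and Prescribed Retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every word hyperbolic group is a retract of a hyperbolic group whose boundary is a sphere. The larger group acts on a $\CAT(-1)$ complex which is not locally compact, and its boundary is a limit of metric spheres, each compactified by copies of the boundary of the given group. Applications include nonlinear groups with sphere boundary and, for every $n\ge 6$, a torsion-free hyperbolic group with boundary $S^{n-1}$ which is not the fundamental group of any triangulable closed aspherical manifold.
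\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much does one know about a word hyperbolic group once one knows that its boundary is a sphere?

In low dimensions one knows nearly everything. A group with boundary $S^1$ is virtually a surface group, by work of Tukia, Gabai and Casson--Jungreis. For $S^2$, Cannon's conjecture, of which a proof has recently been announced \cite{OC}, gives a cocompact Kleinian group up to a finite kernel. In high dimensions Bartels, L\"uck and Weinberger \cite{BLW} answered a question of Gromov: a torsion-free hyperbolic group with boundary $S^{n-1}$, $n\ge 6$, is the fundamental group of a closed aspherical topological $n$-manifold. Their theorem leaves two problems. Which hyperbolic groups can occur inside a group with sphere boundary? And must the manifold be triangulable?

We settle both. Every hyperbolic group, with or without torsion, is a retract of a hyperbolic group with sphere boundary. In every dimension $n\ge 6$, the manifold of \cite{BLW} can fail to be homotopy equivalent to a triangulable manifold.

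Weaker statements are known if one asks for an aspherical manifold and ignores the boundary. The hyperbolic reflection group trick of Avramidi, Okun and Schreve \cite{AOS} makes any torsion-free hyperbolic group a retract of the hyperbolic fundamental group of a closed aspherical manifold. Davis, Fowler and Lafont \cite{DFL} constructed non-triangulable closed aspherical manifolds with hyperbolic fundamental group in dimensions $n\ge6$; see also Lafont and Ruffoni \cite{LR}. However, the boundary of such a group need not be a sphere \cite{DJ}, and as far as we know it has not been shown to be one for either construction. For groups that do have sphere boundary, the exotic examples of \cite{BLW} are PL manifolds which cannot be smoothed, in dimensions $4k\ge 8$.

Our groups come from the relative form \cite{DJW,Be} of the strict hyperbolization of Charney and Davis \cite{CD}. The work lies in finding their boundaries. Davis and Januszkiewicz \cite{DJ} showed that the boundary of a simply connected, nonpositively curved PL manifold is a sphere, by writing it as an inverse limit of metric spheres and cell-like maps. Our complex has vertices at which it is not locally compact, and its metric spheres are not compact. We add to each metric sphere a copy of the boundary of the given group for each such vertex inside it. We then prove that the result is a topological sphere, and that the inverse limit of these spheres is the boundary of the new group.

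The main results are stated in \S2. The complex is built in \S3, its completed spheres are studied in \S\S4--5, and the group is shown to be hyperbolic in \S6. The two problems above are solved in \S7 and \S8.

\section{Definitions and the main results}

Let $H$ be an infinite hyperbolic group acting properly, cocompactly and isometrically on a proper geodesic space $L$. Then $L$ is Gromov hyperbolic, and we write $\widehat L=L\cup\partial H$ for its Gromov compactification. Up to equivariant homeomorphism $\widehat L$ does not depend on the invariant metric. We use three standard properties.
\begin{itemize}
\item[(C1)] If $u_k\in L$ converges to $\zeta\in\partial H$ and $d(u_k,u_k')$ is bounded, then $u'_k\to\zeta$.
\item[(C2)] Suppose $h_k\in H$, and $h_ku\to a\in\partial H$ and $h_k^{-1}u'\to b\in\partial H$ for some $u,u'\in L$. If $u_k\to u_\infty\ne b$ in $\widehat L$, then $h_ku_k\to a$.
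\item[(C3)] For each $\zeta\in\partial H$ there are $h_k\in H$ and distinct $a,a'\in\partial H$ such that $h_k\zeta\to a'$ and $h_ku\to a$ for all $u\in\widehat L\setminus\{\zeta\}$.
\end{itemize}

\begin{definition}\label{def:sph}
A \emph{spherical $H$-manifold} of dimension $n$ is a combinatorial $n$-manifold $M$ with a proper, cocompact, simplicial action of $H$, such that $L=\partial M$ is nonempty and connected and $\widehat L$ is homeomorphic to $S^{n-1}$.
\end{definition}

A subgroup $H\le\Gamma$ is a \emph{retract} if some homomorphism $\Gamma\to H$ is the identity on $H$. A retract of a hyperbolic group is undistorted, and hence quasiconvex. Here are the solutions of the two problems.

\begin{theorem}[Prescribed Retracts]\label{thm:A}
Let $H$ be a hyperbolic group. For all sufficiently large $n$ there is a hyperbolic group $\Gamma$ with $\partial\Gamma\cong S^{n-1}$ which contains $H$ as a retract. If $H$ has a finite classifying complex of dimension $d$, then any $n\ge\max\{6,2d+2\}$ will do, and $\Gamma$ can be taken to be the fundamental group of a closed aspherical PL $n$-manifold.
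\end{theorem}

\begin{theorem}[Non-triangulable Examples]\label{thm:B}
For every $n\ge6$ there is a torsion-free hyperbolic group $\Gamma$ with $\partial\Gamma\cong S^{n-1}$ such that no closed aspherical manifold with fundamental group $\Gamma$ is homeomorphic to a simplicial complex.
\end{theorem}

Both follow from a single construction.

\begin{theorem}[Closing Theorem]\label{thm:C}
Let $H$ be an infinite hyperbolic group, and let $M$ be a spherical $H$-manifold of dimension $n\ge 6$ with boundary $L$.
\begin{itemize}
\item[(i)] There is a hyperbolic group $\Gamma$ with $\partial\Gamma\cong S^{n-1}$ which contains $H$ as a retract.
\item[(ii)] Suppose that $W$ is a compact aspherical topological $n$-manifold with $\pi_1W=H$, and that $\partial\widetilde W$ is equivariantly homeomorphic to $L$. Then $\Gamma$ is the fundamental group of a closed aspherical manifold $N=W\cup_{L/H}Q$, where $Q$ is a compact PL manifold whose boundary is the PL manifold $L/H$. The inclusion $W\to N$ induces the inclusion $H\to\Gamma$.
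\end{itemize}
\end{theorem}

In (ii) the PL structure of $L/H$ is not required to extend over $W$. This freedom is what gives Theorem~\ref{thm:B}.

Theorem~\ref{thm:A} carries the pathologies of hyperbolic groups over to groups with sphere boundary.

\begin{corollary}\label{cor}
\textup{(i)} There is a hyperbolic group with sphere boundary which is not linear over any field.

\textup{(ii)} If some hyperbolic group is not residually finite, then some hyperbolic group with sphere boundary is not virtually torsion-free. No finite index subgroup of that group is the fundamental group of an aspherical manifold.
\end{corollary}

\begin{proof}
For (i), apply Theorem~\ref{thm:A} to the nonlinear hyperbolic group of M.~Kapovich \cite{Ka}. For (ii), I.~Kapovich and Wise \cite{KW} show that the hypothesis implies the existence of a hyperbolic group which is not virtually torsion-free. Apply Theorem~\ref{thm:A} to it.
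\end{proof}

The hypothesis of (ii) is the main result of the preprint \cite{OR}. Nothing else here depends on that preprint.

A compact metric space is \emph{cell-like} if it is nonempty and has the shape of a point. A map is \emph{cell-like} if it is proper and all its point inverses are cell-like. We need the following theorems about such maps.
\begin{itemize}
\item[(T1)] A cell-like map between finite-dimensional compact metric spaces is a shape equivalence (Sher \cite{Sh}).
\item[(T2)] A cell-like map between metrizable $m$-manifolds without boundary, $m\ge5$, is $\epsilon$-close to a homeomorphism for each $\epsilon>0$ and each metric on the target (Siebenmann \cite{Si}).
\item[(T3)] If the bonding maps of an inverse sequence of compact metric spaces are uniform limits of homeomorphisms, then the inverse limit is homeomorphic to each term (Brown \cite{Br}).
\end{itemize}

\section{Hyperbolizing the cone}

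From here to the end of \S6, fix $H$, $M$, $L$ and $n$ as in Theorem~\ref{thm:C}. In this section we construct $\Gamma$ together with a complex on which it acts, and we prove part (ii) of the theorem.

We recall the strict hyperbolization of Charney and Davis \cite[Theorem 7.6]{CD}; the case of a cone point is reviewed in \cite{Be} and \cite[\S3]{LR}. It turns an $n$-dimensional simplicial complex $K$ into a piecewise hyperbolic complex $\Hy(K)$, by replacing each simplex of the barycentric subdivision with one of finitely many compact pieces. It has the following properties.
\begin{itemize}
\item[(H1)] All links in $\Hy(K)$ are $\CAT(1)$, so $\Hy(K)$ is locally $\CAT(-1)$.
\item[(H2)] The construction is natural for simplicial embeddings. In particular automorphisms of $K$ act on $\Hy(K)$ by cellular isometries.
\item[(H3)] Each vertex of $K$ gives a single vertex of $\Hy(K)$, whose link is naturally a subdivision of the original link. If $K$ is a PL $n$-manifold away from one vertex, then so is $\Hy(K)$.
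\end{itemize}
These statements pass from finite complexes to infinite ones by taking unions. For (H1), note that a closed geodesic of length less than $2\pi$ in a link would already occur in the hyperbolization of a finite subcomplex.

\begin{proposition}\label{prop:X}
There are a complete $\CAT(-1)$ piecewise hyperbolic complex $X$ with countably many cells, a group $\Gamma$ acting on $X$ by cellular isometries with finitely many orbits of cells, and an orbit $\V$ of vertices, such that:
\begin{itemize}
\item[(i)] $X\setminus\V$ is a PL $n$-manifold, and every cell not in $\V$ has finite stabilizer;
\item[(ii)] for $v\in\V$ the stabilizer $\Gamma_v$ is a retract of $\Gamma$, and there are an isomorphism $\Gamma_v\to H$ and an equivariant PL homeomorphism from the link of $v$ to $L$;
\item[(iii)] the stabilizer of each point of $X$ embeds in $H$.
\end{itemize}
\end{proposition}

\begin{proof}
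Let $K$ be the union of $M$ and the simplicial cone on $L$, with cone point $*$. Let $Y$ be the component of $\Hy(K)$ containing $*$. By (H2), $H$ acts on $Y$ with finitely many orbits of cells, and every cell other than $*$ has finite stabilizer. Let $X$ be the universal cover of $Y$. It has finitely many shapes of cells, so it is complete and geodesic, and it is $\CAT(-1)$ by (H1) \cite[I.7, II.5]{BH}.

Let $\Gamma$ consist of the pairs $(g,h)$, where $h\in H$ and $g$ is a lift to $X$ of the action of $h$. There is an exact sequence
\[1\to\pi_1Y\to\Gamma\to H\to1.\]
Since $\pi_1Y$ acts freely on $X$, we have (iii). Let $\V$ be the preimage of $*$. The group $\pi_1Y$ is simply transitive on $\V$, so $\Gamma_v\to H$ is an isomorphism and $\Gamma_v$ is a retract. The rest follows from (H3).
\end{proof}

We call the points of $\V$ \emph{special}, and identify $H$ with the stabilizer of one of them. Distinct special vertices are a definite distance apart. The group $\Gamma$ acts properly on $X\setminus\V$, and cocompactly on the complement of a uniform open neighborhood of $\V$.

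\begin{proof}[Proof of Theorem~\ref{thm:C}\textup{(ii)}]
Here $H$ is torsion-free. An element of finite order in $\Gamma$ fixes a point of $X$, so $\Gamma$ is torsion-free as well. Remove from $X$ an invariant family of small open stars of the special vertices. This leaves a PL manifold $X_0$ on which $\Gamma$ acts freely, properly and cocompactly. Put $Q=X_0/\Gamma$, so that $\partial Q=L/H$, and put $N=W\cup Q$.

Then $N$ has a regular cover with group $\Gamma$ which is obtained from $X_0$ by attaching a copy of $\widetilde W$ to each boundary component. Since $\widetilde W$ is contractible, it is homotopy equivalent rel $L$ to the cone on $L$. So this cover is homotopy equivalent to $X$ with the weak topology, which is contractible.
\end{proof}

\subsection*{Geodesics}
Let $\overline X=X\cup\partial X$, where $\partial X$ is the visual boundary, with the cone topology. This space is not compact. For $x\in X$ let $L_x$ be the space of directions at $x$, with its length metric $d_x$. Let $\lambda_x(y)\in L_x$ be the initial direction of the geodesic $[x,y]$, for $y\in\overline X\setminus\{x\}$. We use these standard facts \cite[I.5, I.7, II.1, II.8]{BH}.
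\begin{itemize}
\item[(G1)] A small ball about $x$ is isometric to a ball about the vertex of the hyperbolic cone on $L_x$. Its radius can be chosen locally bounded away from zero as $x$ ranges over an open cell.
\item[(G2)] For $y,y'\ne x$, we have $x\in[y,y']$ if and only if $d_x(\lambda_xy,\lambda_xy')\ge\pi$.
\item[(G3)] The map $\lambda_x$ is continuous on $\overline X\setminus\{x\}$.
\item[(G4)] Straight segments in cells are geodesics. A geodesic which runs along a straight segment in an open cell follows that straight line until it leaves the open cell.
\end{itemize}
Fact (G4) follows from (G2). At a point of an open $k$-cell the space of directions is a spherical join with a factor $S^{k-1}$, and the only point at distance $\ge\pi$ from a point of that factor is its antipode.

If $v$ is special, let $\widehat L_v=L_v\cup\Lambda_v$ be the Gromov compactification of $L_v$, so that $\Lambda_v$ is a copy of $\partial H$. If $x$ is not special, put $\widehat L_x=L_x$ and $\Lambda_x=\emptyset$. In both cases $L_x$ is a $\CAT(1)$ piecewise spherical PL manifold, and
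\begin{equation}\label{eq:links}
\widehat L_x\cong S^{n-1}.
\end{equation}

\section{The topology of the completed spheres}

In this section we compactify the metric spheres of $X$ and form their inverse limit $Z$. The main point is that convergence in all of these spaces is described by one rule, which does not involve the center or the radius.

Consider the $\Gamma$-set
\[\E=\overline X\sqcup\coprod_{v\in\V}\Lambda_v ,\]
and let $p:\E\to\overline X$ be the identity on $\overline X$ and send $\Lambda_v$ to $v$. Extend $\lambda_x$ to a function $\E\setminus\{x\}\to\widehat L_x$ by
\[
\lambda_x(z)=\begin{cases} z,&\text{if } z\in\Lambda_x,\\ \lambda_x(p(z)),&\text{otherwise.}\end{cases}
\]
A sequence $z_k$ in $\E$ \emph{escapes through $v$ to $\zeta\in\Lambda_v$} if $z_k\ne v$ for large $k$ and $\lambda_v(z_k)\to\zeta$ in $\widehat L_v$. Fix a base point $o\in X\setminus\V$.

\begin{lemma}\label{lem:escape}
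Let $z_k$ be a sequence in $\E$.
\begin{itemize}
\item[(i)] Suppose $z_k$ escapes through $v$. If $x_k\in X\setminus\{v\}$ and $\lambda_v(x_k)$ is bounded in $L_v$, then $v\in[x_k,p(z_k)]$ for large $k$. In particular, for each $x\ne v$ we have $\lambda_x(z_k)=\lambda_x(v)$ for large $k$.
\item[(ii)] If no subsequence of $z_k$ escapes, then a subsequence of $p(z_k)$ converges in $\overline X$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) follows from (G2).

(ii) Put $y_k=p(z_k)$, and let $A$ be the closure in $X$ of the union of the geodesics $[o,y_k]$. Let $v$ be special. Since $\widehat L_v$ is compact and no subsequence escapes, the directions $\lambda_v(y_k)$ with $y_k\ne v$ form a bounded subset of $L_v$. Let $q\ne v$ be a point of $[o,y_k]$. If $v\in[o,q]$, then $\lambda_vq=\lambda_vy_k$. Otherwise $d_v(\lambda_vq,\lambda_vo)<\pi$ by (G2). So near $v$ the set $A$ lies in the cone on a compact subset of $L_v$. Hence $A$ is locally compact. It is also complete and star-shaped about $o$.

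Let $A_R$ be the closed $R$-ball about $o$ in $A$. Each point of $A_{R+\delta}$ is within $\delta$ of $A_R$. So if $A_R$ is compact, local compactness makes $A_{R+\delta}$ compact for some $\delta>0$. If $A_{R'}$ is compact for all $R'<R$, then $A_R$ is totally bounded and therefore compact. It follows that every $A_R$ is compact. Now apply the Arzel\`a--Ascoli theorem to the geodesics $[o,y_k]$.
\end{proof}

\begin{definition}
For $x\in X$ and $r>0$, let $S(x,r)$ be the metric sphere. The \emph{completed sphere} is the subset
\[\Sigma(x,r)=S(x,r)\sqcup\coprod_{d(x,v)<r}\Lambda_v\]
of $\E$. It has the coarsest topology in which the open subsets of $S(x,r)$ are open and $\lambda_v:\Sigma(x,r)\to\widehat L_v$ is continuous for every special $v$ with $d(x,v)<r$.
\end{definition}

This is the teardrop topology of Hughes, Taylor, Weinberger and Williams \cite[\S3]{HTWW}, used with countably many control maps at once. As a set, the limit $Z$ defined below has the form of the boundaries assembled by Dahmani \cite{Da} and Martin \cite{Mar} for graphs and complexes of groups.

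\begin{proposition}\label{prop:Sigma}
The space $\Sigma(x,r)$ is compact, metrizable and finite-dimensional. A sequence converges to $y\in S(x,r)$ if and only if it is eventually in $S(x,r)$ and converges to $y$ in $X$. It converges to $\zeta\in\Lambda_v$ if and only if it escapes through $v$ to $\zeta$.
\end{proposition}

\begin{proof}
The first criterion follows from (G3). The subbasic neighborhoods of $\zeta\in\Lambda_v$ are preimages under the maps $\lambda_w$. If $z_k$ escapes to $\zeta$ and $w\ne v$, then $\lambda_w(z_k)=\lambda_w(v)=\lambda_w(\zeta)$ for large $k$ by Lemma~\ref{lem:escape}(i). This gives the second criterion.

The space is second countable. A sequence escaping through $v$ cannot converge in $S(x,r)$, by (G3), and cannot escape through another vertex, by Lemma~\ref{lem:escape}(i). So limits are unique and the space is Hausdorff.

Let $z_k$ be a sequence in $\Sigma(x,r)$. Suppose a subsequence escapes through $v$. Then $v\in[x,p(z_k)]$ and $z_k\ne v$ along that subsequence for large $k$. This forces $d(x,v)<r$, so the subsequence converges. Suppose no subsequence escapes. Then we may assume that $p(z_k)$ converges in $X$. Since $\V$ is uniformly discrete and each $\Lambda_v$ is compact, only finitely many $z_k$ lie outside $S(x,r)$. So $z_k$ converges again. Thus $\Sigma(x,r)$ is compact, and hence metrizable.

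Finally, $\Sigma(x,r)$ is a countable union of compact sets of dimension at most $n$, namely the $\Lambda_v$ and the intersections of $S(x,r)$ with closed cells. So its dimension is at most $n$.
\end{proof}

By Proposition~\ref{prop:Sigma}, (G3) and Lemma~\ref{lem:escape}(i), the map $\lambda_x:\Sigma(x,r)\to\widehat L_x$ is continuous for every $x$.

For $0<t<r$ define $\rho:\Sigma(x,r)\to\Sigma(x,t)$ as follows. It is the identity on $\Lambda_v$ if $d(x,v)<t$. It sends any other $z$ to the point of $[x,p(z)]$ at distance $t$ from $x$. This map is continuous on $S(x,r)$ by convexity. Suppose $z_k$ escapes through $v$ to $\zeta$. If $d(x,v)\ge t$, then $\rho(z_k)=\rho(\zeta)$ for large $k$. If $d(x,v)<t$, then $\lambda_v\rho(z_k)=\lambda_v(z_k)$ for large $k$. So $\rho$ is continuous everywhere.

For $y\in X$ and $\eta\in L_y$, the \emph{shadow} of $\eta$ is the complement
\[\Sh(\eta)=\widehat L_y\setminus B(\eta,\pi)\]
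of the open $\pi$-ball about $\eta$ in $L_y$. For $y\in S(x,t)$, fact (G2) gives
\begin{equation}\label{eq:fibre}
\rho^{-1}(y)=\lambda_y^{-1}\bigl(\Sh(\lambda_yx)\bigr).
\end{equation}
Here the left side is taken in $\Sigma(x,r)$ and the right side in $\Sigma(y,r-t)$. The two subspace topologies agree, by the criteria in Proposition~\ref{prop:Sigma}.

Now put
\[Z=\varprojlim_{r}\Sigma(o,r).\]
This is a compact metrizable space. A thread either is eventually a fixed point of some $\Lambda_v$, or lies in all the $S(o,r)$ and traces out a ray. So as a set
\[Z=\partial X\sqcup\coprod_{v\in\V}\Lambda_v\subset\E.\]

For any sequence $z_k$ in $\E$ and any $b\in Z$, we write $z_k\to b$ in either of the following cases:
\begin{itemize}
\item[(a)] $b\in\partial X$ and $p(z_k)$ converges to $b$ in $\overline X$;
\item[(b)] $b\in\Lambda_v$ and $z_k$ escapes through $v$ to $b$.
\end{itemize}
Such limits are unique, by (G3) and Lemma~\ref{lem:escape}(i).

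\begin{proposition}\label{prop:Z}
For sequences in $Z$, this notion is convergence in $Z$. Consequently $\Gamma$ acts on $Z$ by homeomorphisms, and each $\lambda_v:Z\to\widehat L_v$ is continuous.
\end{proposition}

\begin{proof}
Let $\rho_r:Z\to\Sigma(o,r)$ be the projection. If $b\in\partial X$, then convergence of $\rho_r(z_k)$ to $\rho_r(b)$ for all $r$ is the definition of the cone topology. Let $b\in\Lambda_v$ and $r>d(o,v)$. If either $z_k$ or $\rho_r(z_k)$ escapes through $v$, then $v\in[o,p(z_k)]$ and $\lambda_v\rho_r(z_k)=\lambda_v(z_k)$ for large $k$. So one escapes to $b$ if and only if the other does. This proves the first claim. Conditions (a) and (b) are $\Gamma$-invariant, and the continuity of $\lambda_v$ follows from (G3) and Lemma~\ref{lem:escape}(i).
\end{proof}

\section{The completed spheres are spheres}

The main result of this section is Theorem~\ref{thm:sphere}, which says that $Z\cong S^{n-1}$. There are three steps. We show that the maps $\lambda_x$ and $\rho$ are cell-like, then that generic metric spheres are manifolds, and then that their completions are spheres.

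\begin{lemma}\label{lem:shadow}
Every shadow is cell-like.
\end{lemma}

\begin{proof}
In a $\CAT(1)$ piecewise spherical PL manifold, an open ball of radius $\pi$ is homeomorphic to Euclidean space \cite[Lemma 3b.1]{DJ}. So by \eqref{eq:links} a shadow is the complement in $S^{n-1}$ of an open subset homeomorphic to $\R^{n-1}$. Exhaust this subset by balls with bicollared boundary. By the generalized Schoenflies theorem, the shadow is a nested intersection of closed balls.
\end{proof}

\begin{proposition}\label{prop:CE}
The maps $\lambda_x:\Sigma(x,r)\to\widehat L_x$ and $\rho:\Sigma(x,r)\to\Sigma(x,t)$ are cell-like.
\end{proposition}

\begin{proof}
Call a triple $(x,\xi,r)$ \emph{bad} if the fibre $F$ of $\lambda_x:\Sigma(x,r)\to\widehat L_x$ over $\xi$ is not cell-like. Suppose that $(x,\xi,r)$ is bad. The fibre over a point of $\Lambda_x$ is a single point, so $\xi\in L_x$.

Let $[x,y]$ be the longest straight segment in the direction $\xi$ whose interior lies in a single open cell, and let $s>0$ be its length. By (G1) and (G4), every geodesic in the direction $\xi$ follows this segment. If $s\ge r$, then $F$ is a point. So $s<r$, and by \eqref{eq:fibre}
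\[F=\lambda_y^{-1}\bigl(\Sh(\lambda_yx)\bigr)\subset\Sigma(y,r-s).\]
If all the fibres of $\lambda_y$ over the shadow were cell-like, then $F$ would be cell-like by (T1) and Lemma~\ref{lem:shadow}. Hence there is a bad triple $(y,\xi',r-s)$ with $\xi'\in\Sh(\lambda_yx)$.

Repeating this gives an infinite sequence of points $x,y,y',\dots$. By (G2) they lie in order on a geodesic, whose length is at most $r$. At each of $y,y',\dots$ this geodesic leaves an open cell. Since $X$ is complete, the points converge to some $y_\infty$. By (G1) a terminal open subsegment of $[x,y_\infty]$ is radial in the cone at $y_\infty$, and so lies in a single open cell. This is a contradiction. Thus no triple is bad.

The fibres of $\rho$ are single points or have the form \eqref{eq:fibre}. The latter are cell-like by (T1), Lemma~\ref{lem:shadow} and what has just been proved.
\end{proof}

Let $D$ be the subgroup of $\R$ generated by the distances $d(x,\sigma)$, where $x\in\{o\}\cup\V$ and $\sigma$ is an open cell of $X$. It is countable, and it contains the distance between any two points of $\{o\}\cup\V$.

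\begin{lemma}\label{lem:mfd}
If $x\in\{o\}\cup\V$ and $r>0$ is not in $D$, then $S(x,r)$ is an $(n-1)$-manifold.
\end{lemma}

\begin{proof}
Let $y\in S(x,r)$ lie in the open cell $\sigma$. Since $r\notin D$, some point of $\sigma$ is at distance less than $r$ from $x$. By convexity of the distance function, there are such points arbitrarily close to $y$. By (G1) we can choose one of them, say $q$, whose conical ball contains $y$. The point $q$ is not a vertex, so $L_q$ is an $(n-1)$-sphere.

Use polar coordinates $(\theta,s)\in L_q\times(0,\epsilon)$ about $q$, and let $f(\theta,s)$ be the distance from $x$. This function is continuous, is convex in $s$, and tends to $d(x,q)<r$ as $s\to0$. So for each $\theta$ the equation $f=r$ has at most one solution, with $f<r$ before it and $f>r$ after it. Hence near $y$ the set $S(x,r)$ is the graph of a continuous function on an open subset of $L_q$.
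\end{proof}

\begin{proposition}\label{prop:spheres}
If $x\in\{o\}\cup\V$ and $r>0$ is not in $D$, then $\Sigma(x,r)\cong S^{n-1}$.
\end{proposition}

\begin{proof}
Let $\delta>0$ be a lower bound for the distances between distinct points of $\{o\}\cup\V$. We prove the statement for all $x$ and all $r<m\delta$ by induction on $m$. The case $m=0$ is empty.

We first show that $\Omega=\Sigma(x,r)\setminus\Lambda_x$ is an $(n-1)$-manifold. At points of $S(x,r)$ this is Lemma~\ref{lem:mfd}. Let $w\ne x$ be special with $d(x,w)<r$, and put $r'=r-d(x,w)$. Then $r'\notin D$ and $r'<(m-1)\delta$, so $\Sigma(w,r')$ is a sphere by induction. Let $O$ be the complement in $\widehat L_w$ of the closed $\pi$-ball about $\lambda_wx$. It is an open neighborhood of $\Lambda_w$. By \eqref{eq:fibre}, the open set $\lambda_w^{-1}(O)$ is the same space whether it is taken in $\Sigma(x,r)$ or in $\Sigma(w,r')$. So $\Omega$ is a manifold near $\Lambda_w$.

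By Proposition~\ref{prop:CE}, $\lambda_x:\Omega\to L_x$ is a cell-like map of $(n-1)$-manifolds. Since $n-1\ge5$, (T2) gives a homeomorphism $h:\Omega\to L_x$ within distance $1$ of $\lambda_x$. As in \cite[Claim 5.9]{HTWW}, the control lets us extend $h$ by the identity on $\Lambda_x$. Indeed, if $z_k\in\Omega$ converges to $\zeta\in\Lambda_x$, then $\lambda_x(z_k)\to\zeta$, and so $h(z_k)\to\zeta$ by (C1). The extension is a continuous bijection from the compact space $\Sigma(x,r)$ to $\widehat L_x\cong S^{n-1}$.
\end{proof}

\begin{theorem}\label{thm:sphere}
$Z$ is homeomorphic to $S^{n-1}$.
\end{theorem}

\begin{proof}
Choose $r_1<r_2<\cdots$ outside $D$ and tending to infinity. The spaces $\Sigma(o,r_j)$ are $(n-1)$-spheres by Proposition~\ref{prop:spheres}. The bonding maps are cell-like by Proposition~\ref{prop:CE}. Apply (T2) and (T3).
\end{proof}

\section{The action at infinity}

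It remains to show that $\Gamma$ is hyperbolic with boundary $Z$. We use the following theorem of Bowditch \cite{Bo}; see also Tukia \cite{Tu}. Suppose a group acts by homeomorphisms on a perfect compact metrizable space $Z$, and that two conditions hold.
\begin{itemize}
\item[(B1)] Every sequence of distinct elements has a subsequence $g_k$ for which there are $a,b\in Z$ such that $g_kz_k\to a$ whenever $z_k\to z\ne b$.
\item[(B2)] For every $z\in Z$ there are elements $g_k$ and distinct $a,a'\in Z$ such that $g_kz\to a'$ and $g_kz'\to a$ for all $z'\ne z$.
\end{itemize}
Then the group is hyperbolic, and $Z$ is equivariantly homeomorphic to its boundary.

Write $(y\,|\,y')_o$ for the Gromov product of $y,y'\in\overline X$.

\begin{lemma}\label{lem:compare}
Let $z_k$ and $z'_k$ be sequences in $\E$ with $z_k\to b\in Z$. Then $z'_k\to b$ under either of the following assumptions:
\begin{itemize}
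\item[(i)] $(p(z_k)\,|\,p(z_k'))_o\to\infty$;
\item[(ii)] the $z_k$ are special vertices and $z_k\in[o,p(z'_k)]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c_k$ and $c_k'$ be the geodesics from $o$ to $p(z_k)$ and $p(z'_k)$. In case (i) their lengths tend to infinity, and $d(c_k(t),c_k'(t))\to0$ for each $t$ because $X$ is $\CAT(-1)$. In case (ii), $c'_k$ extends $c_k$. If $b\in\partial X$, the conclusion follows in both cases from the definition of the cone topology.

Let $b\in\Lambda_v$. Then $c_k$ passes through $v$ and continues beyond it for large $k$. In case (ii) this gives $\lambda_v(z'_k)=\lambda_v(z_k)\to b$. In case (i) fix $t$ slightly larger than $d(o,v)$, so that $c_k(t)$ lies well inside the conical ball about $v$. By (G1), the distance in $L_v$ between $\lambda_vc'_k(t)$ and $\lambda_vc_k(t)=\lambda_v(z_k)$ tends to $0$. So $c_k'(t)$ escapes to $b$, by (C1). Then $c'_k$ passes through $v$ before time $t$, and $\lambda_v(z'_k)=\lambda_vc'_k(t)\to b$.
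\end{proof}

\begin{proposition}\label{prop:conv}
Let $g_k\in\Gamma$, and suppose that $g_ko\to a\in Z$ and $g_k^{-1}o\to b\in Z$. If $z_k\to z\ne b$ in $Z$, then $g_kz_k\to a$.
\end{proposition}

\begin{proof}
Since $Z$ is compact and metrizable, we may pass to subsequences at will. Put $y_k=p(z_k)$.

\emph{Case 1: $a\in\partial X$.} By Lemma~\ref{lem:compare}(i) and $z\ne b$, the products $(g_k^{-1}o\,|\,y_k)_o$ are bounded. Therefore
\[(g_ko\,|\,g_ky_k)_o=d(o,g_ko)-(g_k^{-1}o\,|\,y_k)_o\to\infty ,\]
and $g_kz_k\to a$ by Lemma~\ref{lem:compare}(i).

If $a\in\Lambda_v$, put $v_k=g_k^{-1}v$. We may assume that the $v_k$ are all distinct or all equal.

\emph{Case 2: $a\in\Lambda_v$ and the $v_k$ are distinct.} No subsequence of $v_k$ converges in $X$, so by Lemma~\ref{lem:escape}(ii) we may assume $v_k\to b'\in Z$. For large $k$ we have $v\in[o,g_ko]$, that is, $v_k\in[o,g_k^{-1}o]$. Hence $b'=b$ by Lemma~\ref{lem:compare}(ii). Since $z\ne b$, the same lemma shows that $v_k\notin[o,y_k]$ for large $k$. Thus $v\notin[g_ko,g_ky_k]$, and (G2) gives
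\[d_v\bigl(\lambda_v(g_ko),\lambda_v(g_kz_k)\bigr)<\pi .\]
So $g_kz_k\to a$ by (C1).

\emph{Case 3: $a\in\Lambda_v$ and the $v_k$ are equal.} Write $g_k=h_kg$ with $g=g_1$ and $h_k\in\Gamma_v$. Then $h_k\lambda_v(go)\to a$, so $h_k$ leaves every finite subset of $\Gamma_v$. Hence a subsequence of $h_k^{-1}o$ escapes through $v$. But $h_k^{-1}o=gg_k^{-1}o\to gb$. So $gb\in\Lambda_v$ and $h_k^{-1}\lambda_v(o)\to gb$. Also $\lambda_v(gz_k)\to\lambda_v(gz)$, and this limit differs from $gb$ because $\lambda_v^{-1}(gb)=\{gb\}$. By (C2),
\[\lambda_v(g_kz_k)=h_k\lambda_v(gz_k)\to a. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}\textup{(i)}]
By Proposition~\ref{prop:X} and Theorem~\ref{thm:sphere}, it suffices to verify (B1) and (B2).

The orbit of $o$ is closed and discrete in $X$, and the stabilizer of $o$ is finite. So for distinct $g_k$, Lemma~\ref{lem:escape}(ii) gives a subsequence along which $g_ko$ and $g_k^{-1}o$ have limits in $Z$. Now (B1) follows from Proposition~\ref{prop:conv}.

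For (B2), first let $z\in\Lambda_v$. Apply (C3) to the action of $\Gamma_v$ on $\widehat L_v$. If $z'\in Z$ differs from $z$, then so does $\lambda_v(z')$. Hence $\lambda_v(h_kz')=h_k\lambda_v(z')\to a$, which means $h_kz'\to a$.

Now let $z\in\partial X$. The ray $[o,z]$ contains points $x_k$ which tend to $z$ and stay a definite distance from $\V$. Choose $g_k$ so that the points $q_k=g_kx_k$ lie in a compact subset of $X\setminus\V$. Then $d(g_k^{-1}o,x_k)$ is bounded, so $g_k^{-1}o\to z$. Pass to a subsequence so that $g_ko\to a$ and $g_kz\to a'$ in $Z$. By Proposition~\ref{prop:conv}, $g_kz'\to a$ for all $z'\ne z$.

It remains to see that $a\ne a'$. The ray $[g_ko,g_kz]$ passes through $q_k$, so $(g_ko\,|\,g_kz)_o$ is bounded. This rules out $a=a'\in\partial X$. Suppose $a=a'\in\Lambda_v$. By Lemma~\ref{lem:escape}(i), for large $k$ the vertex $v$ lies on both $[q_k,g_ko]$ and $[q_k,g_kz]$. This is impossible, because these geodesics meet only in $q_k\ne v$.
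\end{proof}

\section{Thickenings of hyperbolic groups}

To prove Theorem~\ref{thm:A} we need a spherical $H$-manifold for an arbitrary infinite hyperbolic group $H$. We thicken the Rips complex and take a double. For torsion-free groups this device is due to Farrell and Lafont \cite{FL}.

\begin{lemma}\label{lem:thick}
For all sufficiently large $m$, the group $H$ acts properly, cocompactly and simplicially on a contractible combinatorial $m$-manifold $T$ with nonempty, equivariantly collared boundary. If $H$ has a finite classifying complex of dimension $d$, any $m\ge2d+1$ will do.
\end{lemma}

\begin{proof}
In the second case, embed a finite simplicial $K(H,1)$ of dimension $d$ in $\R^m$, and take the universal cover of a regular neighborhood.

In general, let $R$ be the barycentric subdivision of a contractible Rips complex of $H$. The quotient stack $R/H$ is a finite orbi-CW-complex. Pardon has shown that every finite orbi-CW-complex is homotopy equivalent to a compact smooth orbifold with boundary (\cite{P1}; see \cite[\S1]{P2}). Pull the covering $R\to R/H$ back along such an equivalence. The equivalence is injective on isotropy groups, so the result is a smooth manifold. It has a proper cocompact action of $H$, and it is homotopy equivalent to $R$. Multiply it by a disc of positive dimension to reach dimension $m$, and choose a smooth equivariant triangulation \cite{Il}.
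\end{proof}

Recall that a closed subset $B$ of a compact ANR $A$ is a \emph{$\mathcal Z$-set} if the identity of $A$ is a uniform limit of maps into $A\setminus B$. We use the following theorem of Ancel and Guilbault \cite{AG}. If $B$ is a $\mathcal Z$-set in a finite-dimensional compact ANR $A$, and $A\setminus B$ is an open $m$-manifold with $m\ge5$, then the double of $A$ along $B$ is a closed $m$-manifold.

\begin{proposition}\label{prop:double}
If $T$ is as in Lemma~\ref{lem:thick} and $m\ge5$, then $T\times[0,1]$ is a spherical $H$-manifold.
\end{proposition}

\begin{proof}
Let $A=T\cup\partial H$ be the Gromov compactification of $T$. It is a finite-dimensional compact AR in which $\partial H$ is a $\mathcal Z$-set. This is the theorem of Bestvina and Mess \cite{BM} for the Rips complex, and boundary swapping \cite{GM} transfers it to any contractible complex with a proper cocompact action. The closed set $B=\partial T\cup\partial H$ is also a $\mathcal Z$-set: first push $A$ into a compact subset of $T$, and then push along a collar of $\partial T$. So the double $\Delta=A_+\cup_BA_-$ is a closed $m$-manifold.

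The boundary $L$ of $T\times[0,1]$ is connected, and by means of the collar it is equivariantly homeomorphic to the double of $T$. Each copy of $T$ is included in $L$ by an equivariant quasi-isometry. So the natural bijection $\Delta\to\widehat L$ is continuous, and hence a homeomorphism.

It remains to see that $\Delta$ is a sphere. Since $A_+$ is contractible and $\Delta\setminus A_+=\inr T$, we have
\[\widetilde H^k(\Delta;\Z)\cong H^k_c(\inr T;\Z)\cong H_{m-k}(T;\Z).\]
So $\Delta$ has the cohomology of $S^m$. Each of the compact ARs $A_\pm$ has an open neighborhood which is null-homotopic in $\Delta$, and these two neighborhoods cover $\Delta$. Hence $\pi_1\Delta$ is free. It is trivial because $H^1(\Delta;\Z)=0$. By the topological Poincar\'e conjecture in dimension $m\ge5$, $\Delta\cong S^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $H$ is finite, take the product of $H$ with the fundamental group of a closed real hyperbolic $n$-manifold. Otherwise apply Theorem~\ref{thm:C}(i) to $M=T\times[0,1]$, with $m=n-1$. If $H$ has a finite classifying complex, then it acts freely on $M$, and we apply Theorem~\ref{thm:C}(ii) to $W=M/H$. The resulting manifold is PL, since it is glued from two PL manifolds by a PL homeomorphism.
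\end{proof}

\section{Examples of non-triangulable manifolds}

In this section we prove Theorem~\ref{thm:B}. The piece $W$ will be a flat disc bundle over a real hyperbolic manifold, and its boundary will carry a PL structure which does not extend inward. Gluing a relative hyperbolization to an exotic PL boundary is the mechanism of \cite{DFL}. Here we arrange that the piece being glued in is standard enough for Theorem~\ref{thm:C} to apply.

Homology and cohomology have $\Z/2$ coefficients, and $\ks$ denotes the Kirby--Siebenmann class. We use three known results.
\begin{itemize}
\item[(K1)] A compact topological manifold of dimension at least $6$ with $\ks=0$ has a PL structure. A PL structure on the boundary of a compact manifold $W$ determines a relative class in $H^4(W,\partial W)$. If a PL manifold $Q$ is glued to $W$ along this PL boundary, then $\ks(W\cup Q)$ is the image of the relative class under
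\[H^4(W,\partial W)\cong H^4(W\cup Q,Q)\to H^4(W\cup Q)\]
\cite[Essay IV]{KS}.
\item[(K2)] A closed manifold $N$ of dimension at least $5$ with $\Sq^1\ks(N)\ne0$ is not homeomorphic to a simplicial complex. Indeed, by Galewski and Stern \cite{GS} a triangulation would produce a homology $3$-sphere of Rochlin invariant one and of order two in the homology cobordism group. Manolescu \cite{Man} proved that none exists.
\item[(K3)] Closed aspherical manifolds of dimension at least $5$ with isomorphic hyperbolic fundamental groups are homeomorphic \cite{BL}.
\end{itemize}

\subsection*{A bundle over the circle}
We start from Kronheimer's non-triangulable $5$-manifold, described in \cite{Man}. Let $F$ be the closed simply connected topological $4$-manifold with intersection form $\langle1\rangle\oplus\langle-1\rangle$ and $\ks(F)\ne0$. Reversing the orientation changes neither the isomorphism class of the form nor $\ks$. So by Freedman's classification $F$ has an orientation-reversing homeomorphism $\phi$. By Quinn's annulus theorem we may isotope $\phi$ so that it restricts to a linear reflection on a locally flat ball $D^4\subset F$. For both results see \cite{FQ}.

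Let $E\to S^1$ be the mapping torus of $\phi$, and let $E_0\subset E$ be the mapping torus of the reflection. The complement $E\setminus\inr E_0$ is a bundle over $S^1$ whose fibre is homotopy equivalent to $S^2\vee S^2$. Therefore
\begin{equation}\label{eq:H4}
H^4(E\setminus\inr E_0)=0 .
\end{equation}

\subsection*{The spherical $H$-manifold}
Let $n\ge 6$. Choose a closed real hyperbolic manifold $B$ of dimension $n-4$ and a map $t:B\to S^1$ which is onto on fundamental groups \cite{Mi}. Put $H=\pi_1B$, and let $a\in H^1(B)$ be the nonzero class pulled back from the circle. Form the pullbacks
\[P=t^*E,\qquad W=t^*E_0,\qquad P_0=P\setminus\inr W .\]
Then $P$ is a closed topological $n$-manifold fibering over $B$ with fibre $F$. The submanifold $W$ is the disc bundle of a flat vector bundle of rank $4$ with first Stiefel--Whitney class $a$.

Since $B$ is smooth, $\ks(P)$ is the class of the vertical tangent microbundle, and so is the pullback of $\ks(E)$. By \eqref{eq:H4} it vanishes on $P_0$. Choose a PL structure on $P_0$, and give $\partial W=\partial P_0$ the induced PL structure. By the Thom isomorphism, the only nonzero element of $H^4(W,\partial W)$ is the Thom class $U$. The class $\ks(P)$ is nonzero, because it restricts to $\ks(F)$ on a fibre. So by (K1) the relative class of $W$ is $U$.

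Let $M$ be the cover of $P_0$ induced by the universal cover $\mathbb H^{n-4}\to B$. It is a combinatorial manifold with a free, proper, cocompact action of $H$. Its boundary is
\[L=\partial\widetilde W=\mathbb H^{n-4}\times S^3 .\]
The projection $L\to\mathbb H^{n-4}$ is an equivariant quasi-isometry. So $\widehat L$ is obtained from $\overline{\mathbb H}{}^{\,n-4}\times S^3$ by collapsing $\{\zeta\}\times S^3$ to a point for each ideal point $\zeta$. This is the join
\[\widehat L=S^{n-5}*S^3=S^{n-1}.\]
Thus $M$ is a spherical $H$-manifold.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Theorem~\ref{thm:C} to $M$ and $W$. We obtain a closed aspherical manifold $N=W\cup Q$ whose fundamental group $\Gamma$ is hyperbolic, has boundary $S^{n-1}$, and retracts onto $H$. Let $i:B\to N$ be the inclusion of the zero section. Since $B$ and $N$ are aspherical, $i$ has a left homotopy inverse. Hence $i_*$ is injective on homology.

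By (K1), $\ks(N)$ is the image of $U$. Since $\Sq^1U=a\cup U$, the class $\Sq^1\ks(N)$ is Poincar\'e dual to
\[i_*\bigl(a\cap[B]\bigr)\in H_{n-5}(N).\]
Now $a\cap[B]\ne0$ by Poincar\'e duality in $B$, so $\Sq^1\ks(N)\ne0$. By (K2), $N$ is not triangulable. By (K3), every closed aspherical manifold with fundamental group $\Gamma$ is homeomorphic to $N$.
\end{proof}

\begin{remark}
(i) A PL manifold of dimension at most $7$ is smoothable. So in dimensions $6$ and $7$, hyperbolizing a closed PL manifold cannot give even a nonsmoothable example with sphere boundary. Theorem~\ref{thm:B} provides such examples in every dimension covered by \cite{BLW}.

(ii) The argument does not reach dimension $5$. There $\partial W$ would be a $4$-manifold, and (K1) would not supply its PL structure.
\end{remark}

\end{document}
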